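\documentclass[11pt,reqno]{amsart}
\usepackage[a4paper,margin=28mm]{geometry}
\usepackage{amsmath,amssymb,amsthm,hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{problem}[theorem]{Problem}
\newcommand{\E}{\mathbb E}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\ket}[1]{|#1\rangle}
\newcommand{\proj}[1]{|#1\rangle\langle#1|}
\title[Superadditivity for the thermal attenuator]{Superadditivity of coherent information for the bosonic thermal attenuator beyond every fixed block length}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Quantum capacity, bosonic Gaussian channels, coherent information, superadditivity, non-Gaussian inputs}
\begin{document}

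\begin{abstract}
The quantum capacity of the bosonic thermal attenuator is the supremum of the rates $Q_n$, where $nQ_n$ is the largest coherent information of $n$ channel uses. For pure loss these rates coincide. At positive temperature it has been an open question whether $Q_n$ can exceed $Q_1$ when all inputs, Gaussian or not, are admitted. We show that it can, and that no fixed block length gives the capacity of all thermal attenuators. Let the bath have mean photon number $\nu\downarrow0$, and let the transmissivity be $\eta=(1+\nu^a)/2$ with $0<a<1$.
\textbf{For every fixed $n$, the rate $Q_n$ lies $(1+o(1))\nu\log(1/\nu)$ below the pure-loss capacity.}
\textbf{The quantum and private capacities lie only $(1-a+o(1))\nu\log(1/\nu)$ below it.}
The first statement rests on a dimension count, which shows that a nearly optimal input leaves the environment with a large exact product component. For the second, we correlate many signal modes with a few flag modes through periodic phases. The resulting rates match an upper bound of Zhuang.
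\end{abstract}
\maketitle

\section{Introduction and main theorems}\label{sec:intro}
The thermal attenuator $\Phi_{\eta,\nu}$ mixes an input mode $A$ with a bath mode $V$ on a beam splitter $U$, whose outputs $B,E$ have annihilation operators
\begin{equation}\label{eq:bs}
 \hat b=\sqrt\eta\,\hat a+\sqrt{1-\eta}\,\hat v,\qquad
 \hat e=\sqrt{1-\eta}\,\hat a-\sqrt\eta\,\hat v .
\end{equation}
The bath is in the thermal state $\tau_\nu$ of mean photon number $\nu$ and is purified by a mode $W$. The receiver obtains $B$ and the environment keeps $EW$. For an input $\rho$ on $n$ modes we use the same letters for the $n$-mode systems, and put
\[
 I_c(\rho)=S(B)-S(EW),\qquad Q_n=\frac1n\sup_\rho I_c(\rho).
\]
The supremum runs over all states of finite mean photon number, and entropies are in nats. The quantum capacity without energy constraint is $Q=\sup_nQ_n$, and the private capacity satisfies $P\ge Q$; see~\cite{WQ}.

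For $1/2<\eta<1$ and $0<\nu<1$, write
\[
 \delta=2\eta-1,\qquad \kappa=\sqrt{\frac{1-\eta}{\eta}},\qquad
 L_\eta=\log\frac{\eta}{1-\eta},\qquad \lambda=\log\frac1\nu,
\]
and let $g(x)=(1+x)\log(1+x)-x\log x$ be the entropy of $\tau_x$. At $\nu=0$ one has $Q=Q_1=L_\eta$~\cite{WPG}. For $\nu>0$, thermal inputs give the bound of Holevo and Werner~\cite{HW},
\begin{equation}\label{eq:HW}
 Q_n\ge Q_1\ge L_\eta-g(\nu).
\end{equation}
Multimode Gaussian inputs can beat single-mode \emph{Gaussian} inputs~\cite{NPJ,MCFGL}. Noh~\cite{Noh}, in discussing his work with Pirandola and Jiang~\cite{NPJ}, asks whether the coherent information is superadditive with respect to \emph{all} inputs. An affirmative answer needs an upper bound on $Q_1$ that covers non-Gaussian states and nevertheless fails for $Q$. We prove such a bound for every $Q_n$, and we construct inputs on longer blocks that exceed it.

\subsection{Main theorems}
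\begin{theorem}[Fixed block length]\label{thm:fixed}
Fix $n\ge1$. As $\nu\downarrow0$, uniformly for $\nu\lambda^8\le\delta\le1/2$,
\[
 Q_n=L_\eta-\nu\log\frac1\nu+o(\nu\lambda).
\]
\end{theorem}

\begin{theorem}[Unrestricted block length]\label{thm:main}
Fix $0<s<1/2$. The following hold as $\nu\downarrow0$, uniformly for $\nu^{1-s}\le\delta\le\nu^s$.
\begin{enumerate}
\item[(i)] \textnormal{\bfseries Achievable rate.}
\[
 \max_{m\le1/\nu}Q_m\ge L_\eta-\nu\log\frac\delta\nu-o(\nu\lambda).
\]
\item[(ii)] \textnormal{\bfseries Superadditivity beyond every fixed block length.} For every $n$ there is $\nu_0=\nu_0(n,s)>0$ such that
\begin{equation}\label{eq:super}
 Q>\max\{Q_1,\dots,Q_n\}\qquad\text{whenever }0<\nu<\nu_0 .
\end{equation}
\item[(iii)] \textnormal{\bfseries The capacities to second order.} Both $Q$ and $P$ equal
$L_\eta-\nu\log(\delta/\nu)+o(\nu\lambda)$. Consequently, for every fixed $n$,
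\[
 Q-Q_n=(1+o(1))\,\nu\log\frac1\delta .
\]
\end{enumerate}
\end{theorem}

\begin{remark}[Order of the quantifiers]
For each $n$, inequality~\eqref{eq:super} holds on a nonempty open set of parameters $(\eta,\nu)$. This set depends on $n$, and we do not compute $\nu_0$. We do not claim that a single channel has $Q>Q_n$ for all $n$.
\end{remark}

\subsection{Related results and the proofs}
In finite dimensions, superadditivity of coherent information goes back to DiVincenzo, Shor, and Smolin~\cite{DSS}. Cubitt et al.~\cite{CEM} built channels of growing dimension for which no fixed block length suffices. In Theorem~\ref{thm:main} the channel always has one mode and is Gaussian. Superadditivity for two \emph{different} Gaussian channels is known from~\cite{SSY,LTAL,Pir}.

The closest work is that of Mele, Catalano, Fanizza, Giovannetti, and Lami~\cite{MCFGL}. They showed that non-Gaussian single-mode inputs can beat~\eqref{eq:HW}. They also showed that, among Gaussian inputs, two uses can beat one and further uses do not help. This leaves open whether joint inputs beat the best non-Gaussian single-mode input. In the opposite direction, $Q=Q_1=L_\eta-g(\nu)$ is now known in low-noise regions away from $\eta=1/2$~\cite{MCFGL,Pir,Zhu}; the region in~\cite{Zhu} reaches down to $\eta\approx0.703$. Zhuang~\cite[Theorem 1]{Zhu} also proved that
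\begin{equation}\label{eq:Zhuang}
 Q\le P\le L_\eta-g(\nu)+\nu\,g\!\left(\frac{(1-\eta)^2}{2\eta-1}\right),
 \qquad \tfrac12<\eta<1,\quad 0<\nu\le1 .
\end{equation}
We use~\eqref{eq:Zhuang} only in part (iii) of Theorem~\ref{thm:main}, which shows that its last term is asymptotically attained.

Theorem~\ref{thm:fixed} starts from the identity $I_c(\rho)=nL_\eta-\Delta-S(W|E)$, where $\Delta\ge0$ is the deficit in Holevo's entropy gain inequality~\cite{Hol}. If $\Delta$ is small, the state of $E$ is nearly invariant under large displacements. It is then close to maximally mixed on each large ball of phase space. At fixed $n$, a dimension count turns this approximate flatness into an exact operator inequality, which forces $S(W|E)\ge(1-o(1))\,n\nu\lambda$.

For Theorem~\ref{thm:main}, we use the fact that near $\eta=1/2$ a few channel uses can serve as a symmetric side channel in the sense of Smith, Smolin, and Winter~\cite{SSW}. Separable inputs that correlate a signal with a helper system appear in~\cite{MCFGL,Pir,BLL}, and the role of logarithmic singularities of the entropy was emphasized by Siddhu~\cite{Sid}. The Gaussian scheme of~\cite{MCFGL} needs one helper per signal mode, which in our regime would cost half the rate. We instead label $N$ signal modes by $r$-photon states of about $rN^{1/r}$ helper modes, which we call flags. This lowers the entropy cost of a thermal photon from $\log(1/\nu)$ to about $\log N$. The flags cost a rate of order $\delta N^{1/r-1}$, so $N$ can be taken close to $\delta/\nu$.

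Section~\ref{sec:prelim} lists the standard tools. Sections~\ref{sec:flat}--\ref{sec:converse} prove Theorem~\ref{thm:fixed}, and Sections~\ref{sec:inputs}--\ref{sec:gap} prove Theorem~\ref{thm:main}. The last three sections contain consequences, a summary, and open questions.

\section{Displacement operators and entropy inequalities}\label{sec:prelim}
We collect the standard facts used in both proofs; see~\cite{HolBook} for background.

On $n$ modes let $D(z)=\exp(z\cdot\hat a^\dagger-\bar z\cdot\hat a)$ and $\ket z=D(z)\ket0$, for $z\in\mathbb C^n$. The symbol $dz$ denotes Lebesgue measure divided by $\pi^n$. For trace-class $A$,
\begin{equation}\label{eq:resolution}
 \int D(z)AD(z)^\dagger\,dz=(\tr A)I,\qquad
 \int e^{u\cdot\bar z-\bar u\cdot z}\proj z\,dz=e^{-|u|^2/2}D(u).
\end{equation}
The map $\widehat A\mapsto\int\widehat A(u)D(u)\,du$ extends to a unitary from $L^2(du)$ onto the Hilbert--Schmidt operators. The adjoint of the attenuator satisfies
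\begin{equation}\label{eq:adjoint}
 (\Phi_{\eta,\nu}^{\otimes n})^\dagger(D(u))=e^{-(1-\eta)(\nu+1/2)|u|^2}D(\sqrt\eta\,u),
\end{equation}
so $\Phi_{\eta',\nu}\circ\Phi_{\eta,\nu}=\Phi_{\eta'\eta,\nu}$. An $n$-mode state with mean total photon number $nx$ has entropy at most $ng(x)$. Position and momentum have variance $1/2$ in the vacuum.

We extend the entropy homogeneously to positive trace-class operators,
\[
 S(A)=-\tr A\log A+(\tr A)\log\tr A,\qquad S(W|E)_A=S(A)-S(A_E),
\]
and put $H(x,y)=(x+y)\log(x+y)-x\log x-y\log y$.

\begin{lemma}\label{lem:entropy}
Let $A,A'$ be positive operators on $EW$ with finite trace and finite mean photon number.
\begin{enumerate}
\item[(a)] We have $|S(W|E)_A|\le S(A_W)$ and
\[
 0\le S(W|E)_{A+A'}-S(W|E)_A-S(W|E)_{A'}\le H(\tr A,\tr A').
\]
\item[(b)] If $A,A'$ are states, $W$ has dimension $m<\infty$, and $\frac12\|A-A'\|_1\le\epsilon$, then
\[
 |S(W|E)_A-S(W|E)_{A'}|\le2\epsilon\log m+g(\epsilon).
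\]
\end{enumerate}
With $E$ trivial, the same statements hold for the entropy itself.
\end{lemma}
Part (a) combines subadditivity, the Araki--Lieb inequality, concavity of conditional entropy, and the usual upper bound for the entropy of a mixture. Part (b) is the Alicki--Fannes--Winter inequality~\cite[Lemma 2]{Win}.

\section{A small entropy deficit forces a flat output}\label{sec:flat}
The state of $E$ arises from that of $B$ by a further attenuation, which lowers the entropy by at most $nL_\eta$. We show that near equality makes the attenuated state insensitive to displacements. A remainder of a different form for the entropy gain was obtained in~\cite{BDW}. What we need here is the dependence on $1-\kappa^2$ in~\eqref{eq:flat}.

\begin{lemma}\label{lem:flat}
Let $0<\kappa<1$ and $\Lambda=\Phi_{\kappa^2,\nu}^{\otimes n}$. Let $\beta$ be a state of finite mean photon number, and put
\[
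 \sigma=\Lambda(\beta),\qquad \Delta=S(\sigma)-S(\beta)+n\log\kappa^{-2}.
\]
Then $\Delta\ge0$, and for all $z\in\mathbb C^n$,
\begin{equation}\label{eq:flat}
 \|D(z)\sigma D(z)^\dagger-\sigma\|_1^2\le32\Bigl(1+\frac{|z|^2}{1-\kappa^2}\Bigr)\Delta .
\end{equation}
\end{lemma}
\begin{proof}
Choose orthonormal eigenbases $(f_j)$ of $\beta$ and $(h_i)$ of $\sigma$, with eigenvalues $x_j$ and $y_i$. Put $t_{ij}=\langle h_i|\Lambda(\proj{f_j})|h_i\rangle\ge0$. Then $\sum_it_{ij}=1$ and $\sum_jt_{ij}x_j=y_i$. Since $\Lambda(\proj z)$ is a fixed state displaced by $\kappa z$, formula~\eqref{eq:resolution} gives
\[
 \sum_jt_{ij}=\int\langle h_i|\Lambda(\proj z)|h_i\rangle\,dz=\kappa^{-2n}.
\]
Hence $(t_{ij}x_j)$ and $(t_{ij}\kappa^{2n}y_i)$ are probability distributions on pairs $(i,j)$, and their relative entropy is $\Delta$. Relative entropy dominates squared Hellinger distance. With $A=\sqrt\sigma$, this and the Cauchy--Schwarz inequality give
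\[
 \Delta\ge2-2\kappa^n\sum_j\sqrt{x_j}\,\langle f_j|\Lambda^\dagger(A)|f_j\rangle
 \ge2-2\kappa^n\|\Lambda^\dagger(A)\|_2
 \ge1-\kappa^{2n}\|\Lambda^\dagger(A)\|_2^2 .
\]
Put $t=1-\kappa^2$. We have $\int|\widehat A|^2=1$, and~\eqref{eq:adjoint} gives
$\kappa^{2n}\|\Lambda^\dagger(A)\|_2^2=\int|\widehat A(u)|^2e^{-t(2\nu+1)|u|^2}du$. Therefore
\[
 \Delta\ge\int|\widehat A(u)|^2\bigl(1-e^{-t|u|^2}\bigr)\,du
 \ge\frac12\int|\widehat A(u)|^2\min\{1,t|u|^2\}\,du .
\]
Conjugation by $D(z)$ multiplies $\widehat A(u)$ by $e^{2i\operatorname{Im}z\cdot\bar u}$, and
\[
 |e^{2i\operatorname{Im}z\cdot\bar u}-1|^2\le4\min\{1,|z|^2|u|^2\}\le4(1+|z|^2/t)\min\{1,t|u|^2\}.
\]
Thus $A'=D(z)AD(z)^\dagger$ satisfies $\|A'-A\|_2^2\le8(1+|z|^2/t)\Delta$. Finally, $\|A'^2-A^2\|_1\le2\|A'-A\|_2$.
\end{proof}

\section{A product component in the environment}\label{sec:product}
For a fixed input $\rho$, we now regard the beam splitter as a channel from the bath to $E$,
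\[
 \Theta(X)=\tr_B\,U(\rho\otimes X)U^\dagger .
\]
Flatness will show that $\Theta$ is close to a constant channel on states with few photons. This alone is not enough, since the error is far larger than the entropy $\nu\lambda$ that we wish to detect. We therefore extract an exactly constant part of $\Theta$, after a perturbation smaller than every power of $\nu$.

In this section and the next, $n$ is fixed and constants may depend on it. Let $\mathcal H$ be the span of the Fock states $\ket k$, $k\in\mathbb N_0^n$, with total photon number $|k|\le2$. Let $m=\dim\mathcal H$, and put
\[
 \sigma=\Theta(\proj0),\qquad
 G=\sum_{|k|,|l|\le2}\Theta(|k\rangle\langle l|)\otimes|k\rangle\langle l|\ \ge0 .
\]

\begin{proposition}\label{prop:product}
Let $\lambda\to\infty$, and let $\eta\in[1/2,3/4]$ and the finite-energy input $\rho$ vary with $\lambda$ so that, for a fixed constant $C$,
\begin{equation}\label{eq:hyp}
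 \|D(z)\sigma D(z)^\dagger-\sigma\|_1\le C(1+|z|)\lambda^{-7/2},\qquad z\in\mathbb C^n .
\end{equation}
Then there are positive operators $G'$ on $E\otimes\mathcal H$ and $\omega$ on $E$, of finite mean photon number, such that for some constant $c>0$,
\[
 G'\ge\omega\otimes I,\qquad \tr\omega=1-o(1),\qquad \|G-G'\|_1=O(e^{-c\lambda^2}).
\]
Moreover, $\tr\langle k|G'|k\rangle\le1$ for all $|k|\le2$.
\end{proposition}

The dimension count behind the proposition is the following.

\begin{lemma}\label{lem:count}
Let $J\ge0$ act on $\mathbb C^d\otimes\mathbb C^m$, and let $b\ge0$ and $0<\epsilon<1$. There is $\omega\ge0$ on $\mathbb C^d$, depending measurably on $(J,b)$, with
\[
 J\ge\omega\otimes I,\qquad \tr\omega\ge(1-\epsilon)bd-\frac m\epsilon\|J-bI\|_1 .
\]
\end{lemma}
\begin{proof}
We may assume $b>0$. Let $\Pi'$ be the spectral projection of $J$ for the eigenvalues below $(1-\epsilon)b$. Its rank is at most $\|J-bI\|_1/(\epsilon b)$. Let $\Pi''$ project onto the support of the partial trace of $\Pi'$ over $\mathbb C^m$. Then $\Pi'\le\Pi''\otimes I$ and $\operatorname{rank}\Pi''\le m\operatorname{rank}\Pi'$. Since $J\ge(1-\epsilon)b(I-\Pi')$, we can take $\omega=(1-\epsilon)b(I-\Pi'')$.
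\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:product}]
\leavevmode
\par\medskip\noindent\textbf{Approximation in trace norm}\par\smallskip
The maps $X\mapsto\Theta(X)-(\tr X)\sigma$ are uniformly bounded on the trace class. By~\eqref{eq:hyp} they tend to zero at each fixed $X=\proj z$, because $\Theta(\proj z)$ is $\sigma$ displaced by $-\sqrt\eta\,z$. The span of the operators $\proj z$ is dense in the trace class, since a bounded operator $Y$ with $\langle z|Y|z\rangle\equiv0$ vanishes. So these maps tend to zero at each $|k\rangle\langle l|$, and $\|G-\sigma\otimes I\|_1\to0$.

Let $\widetilde\sigma=\E\,D(Z)\sigma D(Z)^\dagger$, where $Z$ has independent circular Gaussian coordinates with $\E|Z_j|^2=\lambda^6+1$. By~\eqref{eq:hyp}, $\|\widetilde\sigma-\sigma\|_1=O(\lambda^{-1/2})$. Hence
\begin{equation}\label{eq:Gclose}
 \|G-\widetilde\sigma\otimes I\|_1\longrightarrow0 .
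\end{equation}
Comparing characteristic functions by~\eqref{eq:resolution}, we find $\widetilde\sigma=\int q(y)\proj y\,dy$. Here the probability density $q$ is the convolution of $y\mapsto\langle y|\sigma|y\rangle$ with a Gaussian of variance $\lambda^6$. In particular,
\begin{equation}\label{eq:qsmooth}
 \int|q(x+y)-q(x)|\,dx\le C'|y|\lambda^{-3}.
\end{equation}

\par\medskip\noindent\textbf{Localization to balls in phase space}\par\smallskip
Put $R=\lambda^2$ and $\ell=\lfloor(R+\lambda)^2\rfloor$. Let $\Pi$ project $E$ onto total photon number at most $\ell$, and set $\Pi_x=D(x)\Pi D(x)^\dagger$. The rank $d$ of $\Pi$ and the measure $\mu$ of a ball of radius $R$ satisfy
\[
 d=\binom{\ell+n}n,\qquad \mu=\frac{R^{2n}}{n!},\qquad \frac d\mu\to1,\qquad \int\Pi_x\,dx=dI .
\]
On $B$ define
\[
 M_x=\frac1\mu\int_{|\kappa z-x|\le R}\proj z\,dz .
\]
Then $0\le M_x\le I/\mu$ and $\int M_x\,dx=I$. Define $G_x$ as we defined $G$, with $\Theta$ replaced by the completely positive map $X\mapsto\tr_B[M_xU(\rho\otimes X)U^\dagger]$. Then $0\le G_x\le G/\mu$ and $\int G_x\,dx=G$. We set
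\[
 J_x=\Pi_xG_x\Pi_x,\qquad G'=\int J_x\,dx .
\]
Clearly $\tr\langle k|G'|k\rangle\le\tr\langle k|G|k\rangle=1$. Since $B$ has finite energy, $\int|x|^2\tr G_x\,dx<\infty$, so $G'$ has finite mean photon number.

We claim that
\begin{equation}\label{eq:leak}
 \epsilon_*:=\int\tr[G_x(I-\Pi_x)]\,dx=O(e^{-2c\lambda^2})
\end{equation}
for some $c>0$. Taking the trace over $\mathcal H$ amounts to inserting the bath operator $I_{\mathcal H}$, and $I_{\mathcal H}\le2^{n+2}\tau_1^{\otimes n}$. The substitution $x=\kappa z+y$ therefore gives
\[
 \epsilon_*\le2^{n+2}\sup_{|y|\le R}\tr[\zeta(I-\Pi_y)],\qquad
 \zeta=\int D(\kappa z)^\dagger\,\langle z|U(\rho\otimes\tau_1^{\otimes n})U^\dagger|z\rangle_B\,D(\kappa z)\,dz .
\]
By~\eqref{eq:bs}, $\hat e-\kappa\hat b=-\hat v/\sqrt\eta$. With~\eqref{eq:resolution}, this yields
\[
 \tr[\zeta D(u)]=e^{-\kappa^2|u|^2/2}\tr[\tau_1^{\otimes n}D(-u/\sqrt\eta)]
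 =\exp\Bigl\{-\Bigl(\frac{2-\eta}\eta+\frac12\Bigr)|u|^2\Bigr\}.
\]
So, whatever $\rho$ is, $\zeta=\E\proj Y$ for a circular Gaussian vector $Y$ with $\E|Y_j|^2\le3$. The quantity $\tr[\zeta(I-\Pi_y)]$ is the probability that a Poisson variable of mean $|Y-y|^2$ exceeds $(R+\lambda)^2$. By Chernoff's bound, a Poisson variable of mean $t$ exceeds $t'\ge t$ with probability at most $\exp\{-(\sqrt{t'}-\sqrt t)^2\}$. For $|y|\le R$ we obtain
\[
 \tr[\zeta(I-\Pi_y)]\le\mathbb P(|Y|>\lambda/2)+e^{-\lambda^2/4},
\]
which proves~\eqref{eq:leak}. The gentle measurement bound
$\|G_x-J_x\|_1\le2\{\tr G_x\cdot\tr[G_x(I-\Pi_x)]\}^{1/2}$ and the Cauchy--Schwarz inequality now give $\|G-G'\|_1\le2\sqrt{m\epsilon_*}$.

\par\medskip\noindent\textbf{The localized operators are nearly scalar}\par\smallskip
We show that
\begin{equation}\label{eq:scalar}
 \int\bigl\|J_x-\mu^{-1}q(x)\,\Pi_x\otimes I\bigr\|_1\,dx\longrightarrow0 .
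\end{equation}
First, $\mu^{-1}\Pi_xG\Pi_x-J_x$ is positive, and the integral of its trace is $md/\mu-m+\epsilon_*\to0$. Second, $\int\|\Pi_xA\Pi_x\|_1\,dx\le d\|A\|_1$ for Hermitian $A$. By~\eqref{eq:Gclose}, we may thus replace $G$ by $\widetilde\sigma\otimes I$. Third,
\[
 \Pi_x\widetilde\sigma\Pi_x-q(x)\Pi_x=\int\{q(x+y)-q(x)\}\,\Pi_x\proj{x+y}\Pi_x\,dy .
\]
We have $\int\langle y|\Pi|y\rangle\,dy=d$ and $\int|y|^2\langle y|\Pi|y\rangle\,dy\le d(\ell+n)$. By~\eqref{eq:qsmooth}, the integral over $x$ of the trace norm of the last display is at most $C'\lambda^{-3}d\sqrt{\ell+n}=O(d/\lambda)$. Together these three estimates prove~\eqref{eq:scalar}.

Apply Lemma~\ref{lem:count} to $J_x$ on $\operatorname{ran}\Pi_x\otimes\mathcal H$, with $b=q(x)/\mu$. Let $\omega$ be the integral of the resulting operators $\omega_x$. Then $G'\ge\omega\otimes I$ and
\[
 \tr\omega\ge(1-\epsilon)\frac d\mu-\frac m\epsilon\,o(1).
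\]
Letting $\epsilon\to0$ slowly gives $\tr\omega\ge1-o(1)$. Also $\tr\omega\le\tr\langle0|G'|0\rangle\le1$.
\end{proof}

\section{The rate at fixed block length}\label{sec:converse}
It remains to turn the product component into a lower bound for $S(W|E)$. The remainder will carry only a vanishing fraction of the thermal photons, and hence only a vanishing fraction of the entropy of $W$.

\begin{proof}[Proof of Theorem~\ref{thm:fixed}]
The lower bound is~\eqref{eq:HW}, as $g(\nu)=\nu\lambda+O(\nu)$. For the upper bound, take any sequence of admissible parameters with $\nu\to0$, and any sequence of $n$-mode inputs $\rho$. The marginals satisfy $\rho_E=\Phi_{1-\eta,\nu}^{\otimes n}(\rho)=\Phi_{\kappa^2,\nu}^{\otimes n}(\rho_B)$. With $\Delta$ as in Lemma~\ref{lem:flat} for $\beta=\rho_B$,
\begin{equation}\label{eq:split}
 I_c(\rho)=nL_\eta-\Delta-S(W|E).
\end{equation}
If $\Delta>2ng(\nu)$, then $S(W|E)\ge-ng(\nu)$ gives $I_c(\rho)<n(L_\eta-g(\nu))$. We may therefore assume $\Delta\le2ng(\nu)$. Since $1-\kappa^2\ge\delta\ge\nu\lambda^8$, Lemma~\ref{lem:flat} gives~\eqref{eq:hyp} for $\rho_E$. It then holds for $\sigma$ as well, because $\|\rho_E-\sigma\|_1\le\|\tau_\nu^{\otimes n}-\proj0\|_1\le2n\nu$. Let $G'$ and $\omega$ be given by Proposition~\ref{prop:product}.

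The purified bath is
\[
 \psi=\sum_k\sqrt{p_k}\,\ket k_V\ket k_W,\qquad p_k=\frac{\nu^{|k|}}{(1+\nu)^{n+|k|}},
\]
and $\rho_{EW}=(\Theta\otimes\mathrm{id})(\proj\psi)$. Write $\psi=\phi+\chi$, where $\phi$ is the part with $|k|\le2$, and put $\epsilon=\|\chi\|=O(\nu^{3/2})$. Expanding both sides shows that
\[
 \proj\psi+\epsilon\proj{\phi-\chi/\epsilon}=(1+\epsilon)\proj\phi+(1+1/\epsilon)\proj\chi .
\]
The second term on each side has trace $O(\epsilon)$ and, once normalized, bounded mean photon number. Apply $\Theta\otimes\mathrm{id}$ and use Lemma~\ref{lem:entropy}(a) on both sides. This gives
\[
 S(W|E)=S(W|E)_A+O\bigl(\epsilon\log(1/\epsilon)\bigr)=S(W|E)_A+o(\nu),
\]
where $A=(I\otimes\sqrt p)\,G\,(I\otimes\sqrt p)$ and $p=\sum_{|k|\le2}p_k\proj k$. Let $A'$ be the same expression with $G'$ in place of $G$. Then $\|A-A'\|_1=O(e^{-c\lambda^2})$ and $\tr A\to1$. Lemma~\ref{lem:entropy}(b), applied to the normalized operators, gives $S(W|E)_A=S(W|E)_{A'}+o(\nu)$.

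Put $\gamma=1-\tr\omega=o(1)$. The operator $A''=A'-\omega\otimes p$ is positive, and $\langle k|A''_W|k\rangle\le\gamma p_k$. Passing to the diagonal does not decrease entropy, and the homogeneous entropy is monotone by Lemma~\ref{lem:entropy}(a). Hence $S(A''_W)\le\gamma S(p)$, and
\[
 S(W|E)_{A'}\ge S(W|E)_{\omega\otimes p}-S(A''_W)\ge(1-2\gamma)S(p)=(1-o(1))\,n\nu\lambda .
\]
Substituting in~\eqref{eq:split} and using $\Delta\ge0$ completes the proof.
\end{proof}

\section{Inputs with periodically modulated flags}\label{sec:inputs}
We turn to blocks whose length grows as $\nu\downarrow0$. The signal modes carry a very wide, nearly Gaussian state, and their positions are written into the phases of a weakly excited flag state. In this section we reduce the coherent information of this input to a comparison of two entropies in which the signal modes no longer appear.

Fix an integer $r\ge2$ and a number $0<\alpha\le1/2$. For an integer $k\ge2$, use $N=k^r-1$ signal modes and $K=rk$ flag modes. Divide the flag modes into $r$ groups of size $k$. Let $\ket{F_0},\dots,\ket{F_N}$ be the Fock states with exactly one photon in each group, and let $\ket\varnothing$ be the flag vacuum. Define the unit vector
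\begin{equation}\label{eq:flag}
 \ket{f(y)}=\sqrt{1-2\alpha^2}\,\ket\varnothing+\alpha\ket{F_0}
 +\frac\alpha{\sqrt N}\sum_{j=1}^Ne^{iy_j}\ket{F_j},\qquad y\in\mathbb R^N .
\end{equation}
For $T\ge1$ and $x\in\mathbb R^N$, let $\gamma_x$ be the product Gaussian state with mean position $x$, mean momentum zero, and covariance matrix $\operatorname{diag}(1/T,T)$ in each mode. Let $X=X'+X''$, where $X'\sim\mathcal N(0,TI_N)$ and $X''$ is independent and uniform on $[0,2\pi/\alpha)^N$. Our input is the finite-energy state
\[
 \rho_T=\E\bigl[\gamma_X\otimes\proj{f(\alpha X)}\bigr].
\]

From now on $A,V,W,B,E$ refer to the signal modes only. Let $\Lambda_\eta=\Phi_{\eta,0}^{\otimes K}$ be pure loss on the flags, with output $F_B$ and environment $F_E$. For our states, $F_B$ and $F_E$ hold at most one photon per group, so each has dimension at most $(k+1)^r$.

For $\theta\in[0,2\pi)^N$, $u\ge0$, and a standard Gaussian vector $Z\in\mathbb R^N$, put
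\[
 \varphi_{\theta,u}=\E\,\proj{f(\theta+\alpha\sqrt u\,Z)},\qquad u_B=\kappa^2(\nu+\tfrac12).
\]
Let $\mathcal J_\theta$ be the isometry that takes a position wave function $\xi(y)$ of $V$ to $\xi(y)\ket{f(\theta+\alpha y/\kappa)}$. Define a channel from $V$ to $VF_B$ by
\[
 \Gamma_\theta(\,\cdot\,)=(\mathrm{id}_V\otimes\Lambda_\eta)(\mathcal J_\theta\,\cdot\,\mathcal J_\theta^\dagger).
\]

\begin{proposition}\label{prop:reduction}
For $1/2<\eta<1$ and uniformly distributed $\theta$,
\[
 (N+K)\,Q_{N+K}\ge NL_\eta-4Kg(\nu)
 +\E_\theta\bigl[S(\Lambda_\eta(\varphi_{\theta,u_B}))-S(\Gamma_\theta(\tau_\nu^{\otimes N}))\bigr].
\]
\end{proposition}
\begin{proof}
\leavevmode
\par\medskip\noindent\textbf{Thermal noise on the flags}\par\smallskip
Put $\nu'=(1-\eta)\nu\le\nu/2$. The channel $\Phi_{\eta,\nu}$ equals $\Phi_{\eta,0}$, followed by pure loss of transmissivity $1/(1+\nu')$, followed by the quantum-limited amplifier of gain $1+\nu'$. Each flag mode has mean photon number at most one. The environments of the last two steps therefore have mean photon numbers at most $\nu'$ and $2\nu'$ per flag mode, and total entropy at most $2Kg(\nu)$. Moving a system from the receiver to the environment lowers the coherent information by at most twice its entropy. Thus, with the flags sent through $\Lambda_\eta$,
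\[
 I_c(\rho_T)\ge S(B)-S(E)+S(F_B|B)-S(F_EW|E)-4Kg(\nu).
\]
We let $T\to\infty$ with all other parameters fixed. Given $X''$, the state of $B$ is Gaussian with both variances $\eta T+O(1)$, so concavity gives $S(B)\ge N\log(e\eta T)+o(1)$. The energy bound gives $S(E)\le N\log(e(1-\eta)T)+o(1)$. Hence $S(B)-S(E)\ge NL_\eta-o(1)$.

\par\medskip\noindent\textbf{The receiver}\par\smallskip
Given $X$, the state of $B$ is Gaussian, with mean position $\sqrt\eta\,X$, position variance $\eta/T+\eta u_B$, and momentum variance at least $\eta T$. Put $Y=X+\sqrt{u_B}\,Z$. This state is the average over $Z$ of Gaussian states with mean position $\sqrt\eta\,Y$, position variance $\eta/T$, and the same momentum variance. These are valid states, since $\eta^2\ge1/4$. So $B$ can be prepared from $Y$ alone, and data processing gives $S(F_B|B)\ge S(F_B|Y,X'')$.

Given $(Y,X'')$, the vector $X$ is Gaussian with variance $u_T=Tu_B/(T+u_B)$ in each coordinate and mean
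\[
 X''+\frac T{T+u_B}\,(Y-X'').
\]
As $Y-X''$ is independent of $X''$, this mean times $\alpha$ is uniform modulo $2\pi$. Hence
\[
 S(F_B|Y,X'')=\E_\theta S(\Lambda_\eta(\varphi_{\theta,u_T}))\longrightarrow\E_\theta S(\Lambda_\eta(\varphi_{\theta,u_B})).
\]

\par\medskip\noindent\textbf{The environment}\par\smallskip
Measure the position $q_E$ of $E$, and keep only $\theta=\alpha q_E/\sqrt{1-\eta}$ modulo $2\pi$. By data processing, $S(F_EW|E)\le S(F_EW|\theta)$. Since $B$ is traced out, we may measure its position too. This is the same as measuring the positions $q_A,q_V$ before the beam splitter. We have $q_A=X+Z/\sqrt T$ with an independent standard Gaussian vector $Z$, so~\eqref{eq:bs} gives
\[
 \alpha X\equiv\theta+\alpha q_V/\kappa-\alpha Z/\sqrt T\pmod{2\pi}.
\]
Because of $X''$, the variable $\theta$ is uniform and independent of $(Z,q_V,W)$. Given $\theta$, the state of $F_EW$ therefore converges in trace norm, uniformly in $\theta$. Its limit is the marginal of the pure state on $VF_BF_EW$ obtained from the purified bath by applying $\mathcal J_\theta$ and then the dilation of $\Lambda_\eta$. The marginal of $W$ does not depend on $T$, and $F_E$ is finite-dimensional. By Lemma~\ref{lem:entropy}(b), applied to $S(F_E|W)$, the entropies converge as well. By purity, the limit is $S(VF_B)=S(\Gamma_\theta(\tau_\nu^{\otimes N}))$.
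\end{proof}

\section{The entropy of a thermal photon}\label{sec:gap}
We now compare the two entropies in Proposition~\ref{prop:reduction}. They are equal when $\nu=\delta=0$. A thermal photon in the block has probability about $N\nu$, and would ordinarily contribute $N\nu\log(1/\nu)$ to the second entropy. However, if the environment captures all $r$ photons of $\ket{F_j}$, then the $j$th bath mode is left slightly displaced. Even at zero temperature, the state of $VF_B$ thus has weight of order $1/N$ near each one-photon state, and the contribution drops to about $N\nu\log N$.

\begin{proposition}\label{prop:photon}
Fix $r$ and $\alpha$. Let $\nu\to0$ and $N\nu\to0$, with $\nu\le\delta\le1/3$. Then, uniformly in $\theta$,
\[
 S(\Gamma_\theta(\tau_\nu^{\otimes N}))-S(\Lambda_\eta(\varphi_{\theta,u_B}))
 \le N\nu\log N+(14\alpha+o(1))N\nu\lambda+O(\delta\lambda).
\]
\end{proposition}
\begin{proof}
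Put $x=N\nu$, so that $\nu\le x\to0$. Constants may depend on $r$ and $\alpha$. We have $1-\eta\ge1/3$ and $1/2\le\kappa^2\le1$. For small $\nu$,
\begin{equation}\label{eq:dim}
 \log\{(N+1)(k+1)^r\}\le\log\{2^r(N+1)^2\}\le3\lambda .
\end{equation}

\par\medskip\noindent\textbf{Two or more thermal photons}\par\smallskip
Split the bath by total photon number as
\[
 \tau_\nu^{\otimes N}=\pi_0\proj0+\pi_1\omega_1+\pi_2\omega_2,\qquad
 \omega_1=\frac1N\sum_{j=1}^N\proj{1_j}.
\]
Here $\ket{1_j}$ has one photon in mode $j$, and the state $\omega_2$ has at least two photons. The second factorial moment of the total photon number is $N(N+1)\nu^2\le2x^2$. So $\pi_2\le x^2$, and $\pi_2\omega_2$ carries mean photon number at most $2x^2$. Concavity of $g$ gives $\pi_2S(\omega_2)\le Ng(2x^2/N)=O(x^2\lambda)$. By the Araki--Lieb inequality, $S(\Gamma_\theta(\omega_2))\le S(\omega_2)+\log\dim F_E$. Put
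\[
 \Sigma_0=\Gamma_\theta(\proj0),\qquad \Sigma_1=\Gamma_\theta(\omega_1),\qquad
 t=\frac{\pi_1}{\pi_0+\pi_1}\le x .
\]
Lemma~\ref{lem:entropy}(a) now yields
\begin{equation}\label{eq:two}
 S(\Gamma_\theta(\tau_\nu^{\otimes N}))\le S((1-t)\Sigma_0+t\Sigma_1)+O(x^2\lambda).
\end{equation}

\par\medskip\noindent\textbf{One thermal photon}\par\smallskip
Let $\hat q_j$ be the position of the $j$th bath mode. The vector $\ket{c_j}=e^{i\alpha\hat q_j/\kappa}\ket0$ is a coherent state with mean photon number $b=\alpha^2/(2\kappa^2)\in[\alpha^2/2,\alpha^2]$. The vectors
\[
 \ket{d_j}=\frac{\ket{c_j}-e^{-b/2}\ket0}{\sqrt{1-e^{-b}}},\qquad 1\le j\le N,
\]
are orthonormal, and $|\langle1_j|d_j\rangle|^2=b/(e^b-1)\ge1-\alpha^2/2$. Define
\[
 \Sigma_1'=\frac1N\sum_{j=1}^N\proj{d_j}\otimes\proj\varnothing,\qquad\text{so that }S(\Sigma_1')=\log N .
\]
The squared overlap of $\mathcal J_\theta\ket{1_j}$ with $\ket{d_j}\ket\varnothing$ is at least $(1-2\alpha^2)(1-\alpha^2/2)\ge1-4\alpha^2$. Since $\Lambda_\eta$ fixes the vacuum,
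\begin{equation}\label{eq:near}
 \tfrac12\|\Sigma_1-\Sigma_1'\|_1\le2\alpha .
\end{equation}
In the partial trace over $F_E$ that defines $\Sigma_0$, keep only the terms $\ket{F_0},\dots,\ket{F_N}$. The term $\ket{F_j}$ arises only from the component $\ket{F_j}$ of~\eqref{eq:flag}, with all $r$ photons lost. Hence
\[
 \Sigma_0\ge(1-\eta)^r\alpha^2\Bigl(\proj0+\frac1N\sum_{j=1}^N\proj{c_j}\Bigr)\otimes\proj\varnothing .
\]
Since $1-e^{-b}\ge\alpha^2/4$, we also have $\proj{d_j}\le8\alpha^{-2}(\proj{c_j}+\proj0)$. Therefore
\[
 \Sigma_1'\le C_*\Sigma_0,\qquad C_*=8\cdot3^r\alpha^{-4},
\]
with $C_*$ independent of $N$ and $\nu$. In particular, the relative entropy $D(\Sigma_1'\Vert\Sigma_0)$ is at most $\log C_*$. Nonnegativity of relative entropy gives
\begin{align*}
 S((1-t)\Sigma_0+t\Sigma_1')
 &\le-\tr\bigl[((1-t)\Sigma_0+t\Sigma_1')\log\Sigma_0\bigr]\\
 &=(1-t)S(\Sigma_0)+t\{S(\Sigma_1')+D(\Sigma_1'\Vert\Sigma_0)\}
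 \le S(\Sigma_0)+x\log(C_*N).
\end{align*}
The channel $\Gamma_\theta$ takes pure states to states of rank at most $\dim F_E$. So $\Sigma_0,\Sigma_1,\Sigma_1'$ are supported on a common space of dimension at most $(N+1)(k+1)^r$. By~\eqref{eq:dim}, \eqref{eq:near}, and Lemma~\ref{lem:entropy}(b), replacing $\Sigma_1'$ by $\Sigma_1$ changes the entropy of the mixture by at most $12\alpha x\lambda+g(2\alpha x)\le14\alpha x\lambda+O(x)$. With~\eqref{eq:two}, we obtain
\begin{equation}\label{eq:one}
 S(\Gamma_\theta(\tau_\nu^{\otimes N}))\le S(\Sigma_0)+x\log N+(14\alpha+o(1))x\lambda .
\end{equation}

\par\medskip\noindent\textbf{No thermal photon}\par\smallskip
By purity, $S(\Sigma_0)$ is the entropy of $F_E$ when the bath is in the vacuum. That is,
\[
 S(\Sigma_0)=S(\Lambda_{1-\eta}(\varphi_{\theta,u_E})),\qquad u_E=\frac1{2\kappa^2}=u_B+O(\delta).
\]
Put $w=e^{-\alpha^2u/2}$, and let $f_w$ be $f(\theta)$ with the last sum in~\eqref{eq:flag} multiplied by $w$. Averaging the phases gives
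\[
 \varphi_{\theta,u}=\proj{f_w}+(1-w^2)\frac{\alpha^2}N\sum_{j=1}^N\proj{F_j}.
\]
Thus $\|\varphi_{\theta,u_E}-\varphi_{\theta,u_B}\|_1=O(\delta)$, uniformly in $N$.

The dilations of $\Lambda_\eta$ and $\Lambda_{1-\eta}$ agree on $\ket\varnothing$. Their images of $\ket{F_j}$ have inner product $(2\sqrt{\eta(1-\eta)})^r=(1-\delta^2)^{r/2}$, and their images of distinct basis vectors are orthogonal. On the span of $\ket\varnothing,\ket{F_0},\dots,\ket{F_N}$ they therefore differ by at most $\sqrt r\,\delta$ in norm. It follows that
\[
 \|\Lambda_{1-\eta}(\varphi_{\theta,u_E})-\Lambda_\eta(\varphi_{\theta,u_B})\|_1=O(\delta).
\]
By Lemma~\ref{lem:entropy}(b), \eqref{eq:dim}, and $\delta\ge\nu$, the entropies of these two states differ by $O(\delta\lambda)$. Combining this with~\eqref{eq:one} proves the proposition.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Fix $\alpha$ and an integer $r>1+1/s$, and take
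\[
 k=\bigl\lceil(\delta/\nu)^{1/(r-1)}\bigr\rceil .
\]
Uniformly for $\nu^{1-s}\le\delta\le\nu^s$, we have $k\to\infty$ and
\[
 N\nu=O(\nu^{s-1/(r-1)})\to0,\qquad
 \log N\le\log\frac\delta\nu+\frac\lambda{r-1}+O(1).
\]
Since $L_\eta=O(\delta)$, we also have
\[
 \frac{KL_\eta}N=O(\nu),\qquad \frac{\delta\lambda}N=O\Bigl(\frac{\nu\lambda}k\Bigr),\qquad \frac{Kg(\nu)}N=o(\nu\lambda).
\]
Insert Proposition~\ref{prop:photon} into Proposition~\ref{prop:reduction} and divide by $N+K$. The result is
\[
 Q_{N+K}\ge L_\eta-\nu\log\frac\delta\nu-\Bigl(14\alpha+\frac1{r-1}+o(1)\Bigr)\nu\lambda .
\]
For small $\nu$ we have $N+K\le1/\nu$. As $\alpha$ may be arbitrarily small and $r$ arbitrarily large, this proves (i).

For small $\nu$, the range of $\delta$ considered here lies within that of Theorem~\ref{thm:fixed}. That theorem and (i) give
\[
 Q-\max\{Q_1,\dots,Q_n\}\ge\nu\log\frac1\delta-o(\nu\lambda)\ge(s-o(1))\nu\lambda,
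\]
which proves (ii). Finally, $g((1-\eta)^2/\delta)=\log(1/\delta)+O(1)$, so the right side of~\eqref{eq:Zhuang} is $L_\eta-\nu\log(\delta/\nu)+O(\nu)$. Together with (i) and Theorem~\ref{thm:fixed}, this proves (iii).
\end{proof}

\section{Consequences of the main theorems}
The question in~\cite{Noh} arose for channels with a bound on the input energy. Our inputs have finite energy, so the answer carries over. Let $Q(\bar n)$ be the quantum capacity with at most $\bar n$ input photons per use on average.

\begin{corollary}
Let $(\eta,\nu)$ be as in Theorem~\ref{thm:main}(ii). For all sufficiently large finite $\bar n$, the capacity $Q(\bar n)$ strictly exceeds the supremum of the coherent information per use over all inputs on at most $n$ modes, with or without an energy constraint.
\end{corollary}
\begin{proof}
By~\eqref{eq:super}, some finite-energy state $\rho$ on $m$ modes has $I_c(\rho)/m>\max\{Q_1,\dots,Q_n\}$. By the coding theorem~\cite{WQ}, $Q(\bar n)\ge I_c(\rho)/m$ once $m\bar n$ exceeds the mean photon number of $\rho$.
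\end{proof}

Long blocks alone do not produce the gain. Let $Q^{\mathrm G}$ be the supremum of the coherent information per use over Gaussian inputs of all block lengths.

\begin{corollary}
In the range of Theorem~\ref{thm:main}, $Q-Q^{\mathrm G}=(1+o(1))\,\nu\log(1/\delta)$.
\end{corollary}
\begin{proof}
By~\cite[version 2, Theorem 1]{MCFGL}, $Q^{\mathrm G}$ equals the Gaussian optimum for two uses. Hence $L_\eta-g(\nu)\le Q^{\mathrm G}\le Q_2$, and Theorems~\ref{thm:fixed} and~\ref{thm:main}(iii) apply.
\end{proof}

\section{Conclusions}
For a thermal attenuator with $2\eta-1=\nu^a$, where $0<a<1$ and $\nu\downarrow0$, we have determined the leading cost of the thermal noise in two settings:
\begin{itemize}
\item \textbf{With any fixed number of modes, the cost is $\nu\log(1/\nu)$, as for thermal inputs.}
\item \textbf{With arbitrarily many modes, the cost is $(1-a)\nu\log(1/\nu)$.}
\end{itemize}
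The coherent information of the thermal attenuator is therefore not additive, and the regularization in its capacity formula cannot be truncated at any fixed block length.

\section{Further questions}
\subsection{Does one channel need all block lengths?}
In~\eqref{eq:super}, the bath temperature decreases as $n$ grows.
\begin{problem}
Is there a pair $(\eta,\nu)$ with $Q>Q_n$ for every $n$?
\end{problem}

\subsection{How long must the blocks be?}
Our construction uses $(\delta/\nu)^{1+o(1)}$ modes. Theorem~\ref{thm:fixed} shows only that the number of modes must tend to infinity.
\begin{problem}
For $\delta=\nu^a$, how fast must $n=n(\nu)$ grow for $Q_n-Q_1$ to be of order $\nu\log(1/\nu)$?
\end{problem}

\end{document}
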